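\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\sm}{\setminus}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Volume Rigidity of Simplicial Circuits and the Lower Bound Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

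\begin{abstract}
We show that, if $\cS$ is a $k$-dimensional circuit of the simplicial matroid over some field, then the volumes of all but any one of its facets locally determine a generic realisation of $\cS$ in $\R^k$, up to volume preserving affine maps. The case of surfaces is a conjecture of Bulavka, Nevo and Peled. We also show that, for each $1\leq j\leq k-1$, the volumes of the $j$-faces locally determine a generic realisation in $\R^{k+1}$, up to congruence. The case of manifolds with $j=k-1$ is a conjecture of Cruickshank, Jackson and Tanigawa. The first result implies that the lower bound theorem, with its characterisation of equality, holds for all face numbers of simplicial circuits. Both proofs adapt Fogelsanger's decomposition to constraints which its pieces do not inherit.

\medskip\noindent{\bf Keywords:} volume rigidity, triangulated surface, simplicial circuit, Fogelsanger decomposition, lower bound theorem
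\end{abstract}

\section{Introduction}

Consider a pure simplicial complex $\cS$ of dimension $k$ whose $n$ vertices have been placed in $\R^k$. The signed volumes of its facets are polynomials in the $kn$ coordinates of the vertices. They are invariant under the special affine group, so the rank of their Jacobian is at most
\begin{equation}\label{eq:r}
r_k(n)=kn-(k^2+k-1)=k(n-k-1)+1.
\end{equation}
The complex is {\em volume rigid in $\R^k$} if this rank is attained for generic positions of the vertices. Frameworks with such constraints were studied by Borcea and Streinu~\cite{BS}. Bulavka, Nevo and Peled~\cite{BNP} characterised volume rigidity in terms of exterior algebraic shifting, and proved that all triangulations of the sphere, the torus, the projective plane and the Klein bottle are volume rigid in $\R^2$. They conjectured that every triangulation of a connected closed surface is volume rigid, and remains so when one triangle is removed. Their proof contracts edges until it reaches a known list of irreducible triangulations, so it treats one surface at a time.

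One can also place $\cS$ in $\R^{k+1}$ and ask whether the volumes of its $j$-faces determine it locally up to congruence. For $j=1$ this is the rigidity of a bar-joint framework, and Fogelsanger~\cite{F} gave a positive answer for generic realisations of all minimal homology $k$-cycles with $k\geq 2$. The problem for larger $j$ was taken up by Lew, Nevo, Peled and Raz~\cite{LNPR} and by Cruickshank, Jackson and Tanigawa~\cite{CJTvol}. The latter authors gave a positive answer for connected simplicial $k$-manifolds when $j\leq k-2$. They conjectured the same for $j=k-1$, and confirmed this for $k=3,4,5$.

In this paper we prove both conjectures. We obtain them in all dimensions and for all circuits of the simplicial matroid over an arbitrary field, a family which includes the pseudomanifolds (Corollary~\ref{cor:BNP} and Theorem~\ref{thm:skeleton}). To our knowledge, the results quoted above were the strongest available for the two problems.

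Rigidity has been a source of lower bounds on face numbers since the work of Kalai~\cite{K87}. The lower bound theorem of Barnette~\cite{B} says that stacked spheres minimise every face number among the boundaries of simplicial polytopes with a given dimension and number of vertices. It was extended to pseudomanifolds by Klee~\cite{Klee} for the number of facets and by Tay~\cite{T} in general, and its inequalities were extended to doubly Cohen--Macaulay complexes by Nevo~\cite{N}. For simplicial circuits the bound on the number of edges follows from Fogelsanger's theorem. Cruickshank, Jackson and Tanigawa~\cite{CJTglob} characterised equality in that bound over $\Z_2$ and conjectured the extension to higher dimensional faces. The usual induction on links is not available here, because links in a circuit need not be circuits. Volume rigidity lets us work downwards from the facets instead, and gives the full theorem (Theorem~\ref{thm:LBT}).

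Our strategy is taken from the work of Cruickshank, Jackson and Tanigawa on symmetric complexes~\cite{CJTsym}. They carry Fogelsanger's decomposition over to a rigidity problem in which the pieces cannot be handled in the usual way, and then read off a lower bound theorem from the rank of the rigidity matrix. The decomposition writes a circuit as a sum of cycles, each of which becomes a smaller instance of the problem when a chosen edge $uv$ is contracted. These cycles use only edges of the original circuit, which is why the method works for bars. They do, however, use new faces of higher dimension, and the volumes of those faces are not constrained. Our main observation is that the way in which the pieces meet is recorded by a complex of dimension $k-1$ whose simplicial matroid is connected. After the vertices have been moved to a special position, the volume rigidity of this complex supplies the missing constraints.

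Section~\ref{sec:pre} defines the two kinds of volume rigidity. Section~\ref{sec:complexes} sets up the decomposition over a field and introduces the auxiliary complex. The rigidity theorems for $\R^k$ and $\R^{k+1}$ are proved in Sections~\ref{sec:top} and~\ref{sec:skeleton}, and the lower bound theorem in Section~\ref{sec:lbt}. Section~\ref{sec:closing} discusses the limits of our results.

\section{Preliminaries on Volume Rigidity}\label{sec:pre}

A {\em $k$-complex} $\cS$ is a non-empty finite family of $(k+1)$-sets, called its {\em facets}. A {\em $j$-face} is a subset of a facet of size $j+1$, a {\em ridge} is a $(k-1)$-face, and $f_j(\cS)$ is the number of $j$-faces. We write $V(\cS)$ for the vertex set and $G(\cS)$ for the graph of $\cS$. We abbreviate $\sigma\cup\{x\}$ to $\sigma+x$ and $\sigma\sm\{x\}$ to $\sigma-x$.

\subsection{Signed volumes}

To treat non-orientable complexes we need realisations over fields other than $\R$. Fix a field $\F$ and an extension $\K$ of infinite transcendence degree over $\F$. A {\em realisation} of a finite set $V$ is a map $p:V\to\K^k$. It is {\em generic} if its coordinates are algebraically independent over $\F$. For an ordered set $\sigma=(x_0,\dots,x_k)$ put
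\[
\vol_p(\sigma)=\det\begin{pmatrix}1&\cdots&1\\ p(x_0)&\cdots&p(x_k)\end{pmatrix}.
\]
Given $q:V\to\K^k$, let $\vol'_{p,q}(\sigma)$ be the coefficient of $\lambda$ in $\vol_{p+\lambda q}(\sigma)$. We call $q$ a {\em motion} of $(\cS,p)$ if $\vol'_{p,q}(\sigma)=0$ for all $\sigma\in\cS$, and denote the matrix of this linear system by $R(\cS,p)$. Translating $p$ does not change this matrix.

For a $k\times k$ matrix $M$ and a vector $b$ we have
\begin{equation}\label{eq:trace}
\vol'_{p,q}(\sigma)=\tr(M)\vol_p(\sigma)\quad\text{whenever $q=Mp+b$ on $\sigma$.}
\end{equation}
Hence the maps $Mp+b$ with $\tr M=0$ are motions, which we call {\em trivial}. For generic $p$ they form a space of dimension $k^2+k-1$. We say that $\cS$ is {\em volume rigid over $\F$} if a generic realisation has no other motions, that is, if $\rank R(\cS,p)=r_k(|V(\cS)|)$. Volume rigidity in $\R^k$ is the case $\F=\Q$, $\K=\R$.

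We will often use the following {\em specialisation principle}. If the coefficients of a homogeneous linear system are polynomials in some parameters, then the dimension of its solution space is smallest when the parameters are algebraically independent over the field of definition.

\begin{lemma}\label{lem:basic}
Let $k\geq 1$.
\begin{enumerate}[(a)]
\item A $k$-complex with one facet is volume rigid over $\F$.
\item If two $k$-complexes are volume rigid over $\F$ and have a common facet, then their union is volume rigid over $\F$.
\item A $k$-complex which is volume rigid over $\F$ is volume rigid in $\R^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds because $r_k(k+1)=1$, and (b) because a trivial motion is determined by its values at $k+1$ affinely independent points. For (c), the minors of $R(\cS,p)$ are polynomials in $p$ with integer coefficients. If such a polynomial is non-zero over $\F$, then it is non-zero over $\Q$.
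\end{proof}

\subsection{Volumes of lower dimensional faces}

Now let $p:V\to\R^d$, with genericity understood over $\Q$. For $Y=\{x_0,\dots,x_j\}\subseteq V$ let $\mu_p(Y)$ be the Gram determinant of the vectors $p(x_i)-p(x_0)$, $1\leq i\leq j$. This is $(j!)^2$ times the squared volume of the simplex $p(Y)$. Let $\mu'_{p,q}(Y)$ be its derivative in the direction $q:V\to\R^d$. We call $s_{xy}=\mu'_{p,q}(\{x,y\})$ the {\em strain} of $q$ on the pair $xy$.

Let $1\leq j<d$. A {\em $j$-motion} of $(\cS,p)$ is a map $q$ with $\mu'_{p,q}(Y)=0$ for every $j$-face $Y$. It is {\em trivial} if $q=Mp+b$ for a skew-symmetric matrix $M$ and a vector $b$. We say that $\cS$ is {\em $j$-volume rigid in $\R^d$} if all $j$-motions of some, and hence every, generic realisation are trivial. By the argument of Asimow and Roth~\cite{AR}, the volumes of the $j$-faces then determine a generic realisation locally up to congruence. The same argument applies to signed volumes.

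The next lemma compares volumes with lengths inside one simplex. Part (a), and the device of evaluating at a regular simplex, are known, see~\cite{CJTvol,LNPR}.

\begin{lemma}\label{lem:simplex}
Let $j\geq 1$ and let $p$ be a generic realisation in $\R^d$ of a set $X$ with $|X|\leq d+1$. Let $\cT$ be the family of all $(j+1)$-subsets of $X$.
\begin{enumerate}[(a)]
\item If $|X|=j+3$, then every $j$-motion of $(\cT,p)$ has all its strains equal to zero.
\item If $|X|=j+2$ and $w\in X$, then there is a constant $C$ such that, for all $\tilde p$ in a neighbourhood of $p$, the strains of every $j$-motion of $(\cT,\tilde p)$ satisfy
\[
\max_{x,y\in X}|s_{xy}|\leq C\max_{x,y\in X-w}|s_{xy}|.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\mu_p(Y)$ is a homogeneous polynomial in the squared distances within $Y$. So $\mu'_{p,q}(Y)$ is a linear form in the strains, whose coefficients are polynomials in $p$ over $\Q$. In each part it suffices to show that a certain square matrix of these coefficients is non-singular, and we may check this when $p(X)$ is a regular simplex. There, by symmetry and Euler's identity, $\mu'_{p,q}(Y)$ is a non-zero multiple of the sum of the strains within $Y$.

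In (a) we take the whole matrix. Let $s$ be the sum of all strains and $s_x$ the sum of those at $x$. The equation for $X-x-y$ reads $s-s_x-s_y+s_{xy}=0$. Summing over $y\neq x$ gives $j(s-s_x)=0$. Hence $2s=\sum_xs_x=(j+3)s$, so $s$, all $s_x$ and all $s_{xy}$ are zero.

In (b) we take the rows $X-x$ and the columns $wy$, for $x,y\in X-w$. After scaling, this matrix has order $j+1\geq 2$, zeros on the diagonal and ones elsewhere. It is therefore non-singular.
\end{proof}

\section{Background on Simplicial Circuits}\label{sec:complexes}

\subsection{Cycles and the simplicial matroid}

We use reduced simplicial chains with coefficients in $\F$. The support of a chain $c$ is $\supp c$, its vertex set is $V(c)$, and its restriction to a family $\cY$ is $c|_{\cY}$. For $x\notin V(c)$ the cone $x*c$ satisfies $\partial(x*c)=c-x*\partial c$. If $c$ is a non-zero $j$-cycle with $j\geq 0$, then
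\begin{equation}\label{eq:exchange}
\text{for all $x\in\sigma\in\supp c$ there is $x'\notin\sigma$ with $\sigma-x+x'\in\supp c$.}
\end{equation}
In particular $|V(c)|\geq j+2$, and no vertex lies in all members of $\supp c$.

We extend $\vol_p$ and $\vol'_{p,q}$ linearly to $k$-chains. Expanding the determinant along its first row shows that $\vol_p(c)$ is a linear function of $\partial c$. Thus, for all $p$ and $q$,
\begin{equation}\label{eq:closed}
\vol_p(c)=\vol'_{p,q}(c)=0\quad\text{whenever $c$ is a $k$-cycle.}
\end{equation}

The {\em simplicial matroid} of a $k$-complex $\cS$ is the linear matroid over $\F$ of the vectors $\partial\sigma$, $\sigma\in\cS$. We call $\cS$ a {\em simplicial $k$-circuit over $\F$} if it is a circuit of this matroid. Then $\cS$ is the support of a cycle $z$, and every cycle supported in $\cS$ is a multiple of $z$. A complex is {\em strongly connected} if any two facets are joined by a sequence of facets in which consecutive members share a ridge. It is a {\em pseudomanifold} if, in addition, every ridge lies in exactly two facets. Pseudomanifolds, and so all triangulations of connected closed manifolds, are circuits over $\Z_2$.

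We say that $\cS$ is {\em $M$-connected} if any two of its facets lie in a common circuit contained in $\cS$. This includes complexes with one facet. It also includes the family of all $(k+1)$-subsets of a set, since two such subsets which share a ridge lie in the boundary of a $(k+1)$-simplex. Recall that a linear dependence among the vectors of a linear matroid restricts to a dependence on each connected component.

Fogelsanger proved his theorem for minimal cycles over any abelian group. We need the following case.

\begin{theorem}[Fogelsanger~\cite{F}]\label{thm:fog}
Every simplicial $k$-circuit over $\F$ with $k\geq 2$ is $1$-volume rigid in $\R^{k+1}$.
\end{theorem}

\subsection{Fogelsanger decomposition over a field}\label{subsec:fog}

The construction in this subsection is Fogelsanger's. We follow the accounts for $\Z_2$ in~\cite{CJTglob,CJTsym}, except that we split the contracted cycle into matroid components rather than circuits.

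Let $\cS=\supp z$ be a simplicial $k$-circuit over $\F$ with $k\geq 2$, let $V=V(\cS)$, and let $uv$ be an edge. Let $\cA$ be the set of facets which do not contain both $u$ and $v$. Let $\pi$ be the vertex map which sends $v$ to $u$ and fixes the other vertices. We also write $\pi$ for the induced chain map, which annihilates the simplices containing $u$ and $v$.

\begin{lemma}\label{lem:lift}
Let $c$ be a non-zero chain supported in $\cA$ such that $\pi(c)$ is a cycle. Then $\partial c=v*\gamma-u*\gamma$ for a unique $(k-2)$-cycle $\gamma$ on $V-u-v$. Moreover $\gamma\neq 0$, and $c-u*v*\gamma$ is a cycle.
\end{lemma}
\begin{proof}
Write $c=c_0+u*\alpha+v*\beta$, where $c_0,\alpha,\beta$ avoid $u$ and $v$. Since $\pi(c)=c_0+u*(\alpha+\beta)$ is a cycle, we have $\partial c_0+\alpha+\beta=0$ and $\partial\beta=-\partial\alpha$. Hence $\partial c=v*\gamma-u*\gamma=\partial(u*v*\gamma)$ for $\gamma=\partial\alpha$. As $\cA$ is a proper subset of the circuit $\cS$, the chain $c$ is not a cycle, so $\gamma\neq 0$.
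\end{proof}

Let $\cA_1,\dots,\cA_m$ be the connected components of the linear matroid on $\cA$ given by the vectors $\partial\pi(\sigma)$, and put $z_i=z|_{\cA_i}$. Since $\pi(z|_{\cA})=\pi(z)$ is a cycle, each $\pi(z_i)$ is a cycle, possibly zero. Let $\gamma_i$ be the non-zero $(k-2)$-cycle which Lemma~\ref{lem:lift} associates with $z_i$, and put
\[
\cS_i'=\{\pi(\sigma):\sigma\in\cA_i\},\qquad z_i^+=z_i-u*v*\gamma_i,\qquad \gamma_0=\gamma_1+\dots+\gamma_m.
\]
The cycles $z_1^+,\dots,z_m^+$ form the {\em Fogelsanger decomposition} of $\cS$ at $uv$.

\begin{lemma}\label{lem:props}
With the above notation:
\begin{enumerate}[(a)]
\item each $\cS_i'$ is an $M$-connected $k$-complex with $V(\cS_i')=V(\cA_i)-v$;
\item if $i\geq 1$ and $\tau\in\supp\gamma_i$, then $\tau+u$ and $\tau+v$ are ridges of $\cA_i$;
\item $z=\sum_{i=1}^mz_i^+$, and $\cS\sm\cA=\{\tau+u+v:\tau\in\supp\gamma_0\}$;
\item the pieces can be ordered so that, for each $i\geq 2$, $\supp\gamma_i$ meets $\supp\gamma_h$ for some $1\leq h<i$;
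\item $\cA$ is strongly connected, and every face of $\cS$ which does not contain both $u$ and $v$ is a face of $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (b) holds because $\partial z_i=v*\gamma_i-u*\gamma_i$. In particular $u,v\in V(\cA_i)$. The simplicial matroid of $\cS_i'$ is obtained from the connected matroid on $\cA_i$ by deleting parallel copies of elements, which gives (a).

All simplices in the support of the cycle $z-\sum_iz_i^+$ contain $u$. So this cycle is zero by (\ref{eq:exchange}), and (c) follows.

If (d) fails, then there is a non-empty proper subset $I$ of $\{1,\dots,m\}$ such that $\supp\gamma_i\cap\supp\gamma_h=\emptyset$ for all $i\in I$ and $h\in\{1,\dots,m\}\sm I$. Then $\sum_{i\in I}\gamma_i$ is a restriction of $\gamma_0$. Hence $\sum_{i\in I}z_i^+$ is a non-zero cycle supported on a proper subset of $\cS$, a contradiction.

The second assertion of (e) follows from (\ref{eq:exchange}) with $x=u$ or $x=v$. For the first, let $\cY$ be a maximal strongly connected subset of $\cA$. Each ridge in the support of $\partial(z|_{\cY})$ lies in a facet outside $\cY$, and hence in a facet outside $\cA$. So $\partial(z|_{\cY})=u*\alpha+v*\beta$ with $\alpha,\beta$ supported in $\supp\gamma_0$. Applying $\partial$ again gives $\beta=-\alpha$ and $\partial\alpha=0$. Thus $z|_{\cY}+u*v*\alpha$ is a non-zero cycle supported in $\cS$, and therefore $\cY=\cA$.
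\end{proof}

\subsection{The junction complex}

Put $X_i=V(\gamma_i)$ for $1\leq i\leq m$ and $X=X_1\cup\dots\cup X_m$. Note that $|X_i|\geq k$. Let $\cL_i$ be the family of all $k$-subsets of $X_i$. The {\em junction complex} of $\cS$ at $uv$ is the $(k-1)$-complex
\[
\cL=\cL_1\cup\dots\cup\cL_m\cup\{\tau+v:\tau\in\supp\gamma_0\},
\]
whose vertex set is $X+v$. Since a simplex is acyclic, we can fix chains $\beta_i$ supported in $\cL_i$ with $\partial\beta_i=\gamma_i$. Then
\begin{equation}\label{eq:Lcycle}
\beta_1+\dots+\beta_m-v*\gamma_0\quad\text{is a cycle supported in $\cL$.}
\end{equation}

\begin{lemma}\label{lem:junction}
The junction complex $\cL$ is $M$-connected.
\end{lemma}
\begin{proof}
Let $\cY$ be a component of the simplicial matroid of $\cL$. Each $\cL_i$ is $M$-connected, so it is contained in $\cY$ or disjoint from it. Let $I=\{i:\cL_i\subseteq\cY\}$, and let $\gamma'$ be the restriction of $\gamma_0$ to those $\tau$ with $\tau+v\in\cY$. The restriction of (\ref{eq:Lcycle}) to $\cY$ is $\sum_{i\in I}\beta_i-v*\gamma'$. This is a cycle, so $\gamma'=\sum_{i\in I}\gamma_i$. Hence the cycle $\sum_{i\in I}z_i^+$ has support
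\[
\bigcup_{i\in I}\cA_i\cup\{\tau+u+v:\tau\in\supp\gamma'\}.
\]
This is a subset of $\cS$, and it is non-empty because $\cY$ is. It therefore equals $\cS$. So $I=\{1,\dots,m\}$ and $\gamma'=\gamma_0$, which means that $\cY=\cL$.
\end{proof}

\begin{example}
Let $\cS$ be the bipyramid with equator $uvw$ and apices $a,b$. At the edge $uv$ we have $\cA_1=\{auw,avw\}$ and $\cA_2=\{buw,bvw\}$. The cycles $z_1^+,z_2^+$ are the boundaries of two tetrahedra, and both use the triangle $uvw$, which is not in $\cS$. The contracted complex $\cS_1'\cup\cS_2'=\{auw,buw\}$ is not volume rigid, because $a$ can slide parallel to $uw$. The junction complex is the $4$-cycle $vawb$.
\end{example}

\section{Volume Rigidity of Simplicial Circuits in $\R^k$}\label{sec:top}

We will place $u$ at the origin and move $v$ towards it along a line, as in Whiteley's proof of his vertex splitting lemma~\cite{W} and its analogues for volumes in~\cite{BNP,CJTvol}. In the limit each piece has its own trivial motion. We begin by analysing the linear system which relates these motions.

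We keep the notation of Section~\ref{sec:complexes}. Let $t$ be the last standard basis vector of $\K^k$. For $p,q:X\to\K^k$ and $\tau=(x_1,\dots,x_{k-1})$, let $D_{p,q}(\tau)$ be the coefficient of $\lambda$ in
\[
\det\big(t,\,(p+\lambda q)(x_1),\,\dots,\,(p+\lambda q)(x_{k-1})\big),
\]
and extend $D_{p,q}$ linearly to $(k-2)$-chains. Consider the following equations for $q:X\to\K^k$ and $k\times k$ matrices $M_1,\dots,M_m$:
\begin{align}
&\tr M_i=0\ \text{ and }\ q(x)=M_ip(x)&&(1\leq i\leq m,\ x\in X_i),\label{eq:pieces}\\
&D_{p,q}(\tau)=0\ \text{ and }\ D_{p,q}(\gamma_i)=0&&(\tau\in\supp\gamma_0,\ 1\leq i\leq m).\label{eq:D}
\end{align}

\begin{lemma}\label{lem:system}
Suppose that $\cL$ is volume rigid over $\F$ and that $p:X\to\K^k$ is generic. Then the solutions $(q,M_1,\dots,M_m)$ of (\ref{eq:pieces}) and (\ref{eq:D}) form a space of dimension at most $k^2-k-1$.
\end{lemma}
\begin{proof}
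By the specialisation principle it is enough to prove the bound for one choice of $p$. Take a generic $\bar p:X\to\K^{k-1}$ and put $p(x)=(\bar p(x),1)$. Given a solution, let $\bar q(x)$ consist of the first $k-1$ coordinates of $q(x)$. Put $\bar p(v)=\bar q(v)=0$. Then $\bar p$ is a translate of a generic realisation of $\cL$, and
\begin{equation}\label{eq:project}
D_{p,q}(\tau)=(-1)^{k-1}\vol'_{\bar p,\bar q}(v*\tau)\quad\text{for all $\tau$.}
\end{equation}
Since $\tr M_i=0$, we can write
\[
M_i=\begin{pmatrix}B_i&b_i\\ a_i^T&-\tr B_i\end{pmatrix},
\]
where $B_i$ has order $k-1$. Then $\bar q=B_i\bar p+b_i$ on $X_i$.

\begin{claim}\label{clm:Mt}
$M_it=0$ for all $1\leq i\leq m$.
\end{claim}
\begin{proof}[Proof of claim.]
The chain $v*\gamma_i-\beta_i$ is a cycle. So (\ref{eq:D}), (\ref{eq:project}), (\ref{eq:closed}) and (\ref{eq:trace}) give
\[
0=\vol'_{\bar p,\bar q}(v*\gamma_i)=\vol'_{\bar p,\bar q}(\beta_i)=\tr(B_i)\vol_{\bar p}(\beta_i)=\tr(B_i)\vol_{\bar p}(v*\gamma_i).
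\]
The last factor is a non-trivial $\F$-linear combination of the determinants $\det(\bar p(x):x\in\tau)$ for $\tau\in\supp\gamma_i$. Distinct determinants have no monomial in common and $\bar p|_X$ is generic, so this factor is non-zero. Hence $\tr B_i=0$.

It follows from (\ref{eq:trace}) that $\bar q$ is a motion of each $\cL_i$. By (\ref{eq:D}) and (\ref{eq:project}) it also preserves the volumes of the remaining facets of $\cL$. Since $\cL$ is volume rigid and $\bar p(v)=\bar q(v)=0$, we have $\bar q=B\bar p$ for a single matrix $B$. The set $\bar p(X_i)$ affinely spans $\K^{k-1}$, so $b_i=0$. Thus the last column of $M_i$ is zero.
\end{proof}

If $\tau\in\supp\gamma_i\cap\supp\gamma_h$ with $i,h\geq 1$, then $M_i$ and $M_h$ agree on the vectors $p(x)$, $x\in\tau$, by (\ref{eq:pieces}), and on $t$ by Claim~\ref{clm:Mt}. These $k$ vectors form a basis, so $M_i=M_h$. Lemma~\ref{lem:props}(d) now shows that all the $M_i$ are equal. A solution is therefore determined by one matrix $M$ with $Mt=0$ and $\tr M=0$. Such matrices form a space of dimension $k^2-k-1$.
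\end{proof}

We are ready to prove our main theorem.

\begin{theorem}\label{thm:main}
Let $k\geq 1$. Every $k$-complex which is $M$-connected over $\F$ is volume rigid over $\F$.
\end{theorem}
\begin{proof}
We use induction on $k$ and, for fixed $k$, on the number of vertices. When $k=1$ the complex is a connected graph, and a motion takes equal values at the two ends of each edge. So let $k\geq 2$. An $M$-connected complex with more than one facet is a union of circuits through a fixed facet. By Lemma~\ref{lem:basic}(a) and (b), we may assume that our complex is a circuit $\cS$.

Form the Fogelsanger decomposition of $\cS$ at an edge $uv$. The complexes $\cS_i'$ and $\cL$ are volume rigid over $\F$ by Lemmas~\ref{lem:props}(a) and~\ref{lem:junction} and induction. Let $p$ be a generic realisation of $V-u-v$. For $\varepsilon\in\K$, extend it to $p_\varepsilon$ by putting $p_\varepsilon(u)=0$ and $p_\varepsilon(v)=\varepsilon t$. Let $Q_\varepsilon$ be the space of all $q:V\to\K^k$ which satisfy (\ref{eq:D}) and
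\[
q(u)=q(v)=0,\qquad \vol'_{p_\varepsilon,q}(\sigma)=0\quad(\sigma\in\cA).
\]

\begin{claim}\label{clm:eps}
If $\varepsilon\neq 0$, then every motion $q$ of $(\cS,p_\varepsilon)$ with $q(u)=q(v)=0$ belongs to $Q_\varepsilon$.
\end{claim}
\begin{proof}[Proof of claim.]
For every $(k-1)$-subset $\tau$ of $X$ we have $\vol'_{p_\varepsilon,q}(u*v*\tau)=\varepsilon D_{p,q}(\tau)$. If $\tau\in\supp\gamma_0$, then $\tau+u+v\in\cS$, and so $D_{p,q}(\tau)=0$. Since $z_i^+$ is a cycle and $z_i$ is supported in $\cS$, (\ref{eq:closed}) gives
\[
0=\vol'_{p_\varepsilon,q}(z_i^+)=\vol'_{p_\varepsilon,q}(z_i)-\varepsilon D_{p,q}(\gamma_i)=-\varepsilon D_{p,q}(\gamma_i).\qedhere
\]
\end{proof}

\begin{claim}\label{clm:zero}
$\dim Q_0\leq k^2-k-1$.
\end{claim}
\begin{proof}[Proof of claim.]
Let $q\in Q_0$. Both $p_0$ and $q$ take equal values at $u$ and $v$, so $q$ restricts to a motion of each $(\cS_i',p_0)$. On $V-v$, the realisation $p_0$ is a translate of a generic one. Since $\cS_i'$ is volume rigid and contains $u$, there is a unique traceless matrix $M_i$ with $q=M_ip_0$ on $V(\cA_i)$. These matrices depend linearly on $q$, and they determine $q$ because the sets $V(\cA_i)$ cover $V$. As $X_i\subseteq V(\cA_i)$, the tuple $(q|_X,M_1,\dots,M_m)$ solves (\ref{eq:pieces}) and (\ref{eq:D}). The claim follows from Lemma~\ref{lem:system}.
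\end{proof}

Choose $\varepsilon$ transcendental over the field generated by $\F$ and the coordinates of $p$. Then $\dim Q_\varepsilon\leq\dim Q_0$ by the specialisation principle. The condition $q(u)=q(v)=0$ consists of $2k$ equations. Hence Claims~\ref{clm:eps} and~\ref{clm:zero} show that the motions of $(\cS,p_\varepsilon)$ form a space of dimension at most $2k+(k^2-k-1)=k^2+k-1$. The same bound then holds for a generic realisation, so $\cS$ is volume rigid over $\F$.
\end{proof}

\begin{corollary}\label{cor:BNP}
Let $\cS$ be a simplicial $k$-circuit over some field, with $k\geq 1$, and let $\sigma\in\cS$. Then $\cS\sm\{\sigma\}$ has the same vertices as $\cS$ and is volume rigid in $\R^k$.
\end{corollary}
\begin{proof}
The vertex sets agree by (\ref{eq:exchange}). Let $\F$ be the field in question. By (\ref{eq:closed}), the row of $R(\cS,p)$ indexed by $\sigma$ is a linear combination of the other rows. So Theorem~\ref{thm:main} shows that $\cS\sm\{\sigma\}$ is volume rigid over $\F$. Now apply Lemma~\ref{lem:basic}(c).
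\end{proof}

Taking $k=2$ and $\F=\Z_2$ gives the conjecture of Bulavka, Nevo and Peled, for orientable and non-orientable surfaces alike.

\section{Volume Rigidity of Simplicial Circuits in $\R^{k+1}$}\label{sec:skeleton}

When $j\leq k-2$, the volumes of the $j$-faces of a generic facet locally determine its edge lengths. This fails for $j=k-1\geq 2$, since a facet has fewer ridges than edges. However, Lemma~\ref{lem:simplex}(b) allows us to pass control of the strains from one facet to the next. It is therefore enough to understand a single piece of a Fogelsanger decomposition, provided that this piece does not collapse to a simplex. The following lemma provides such a piece.

\begin{lemma}\label{lem:edge}
Let $\cS=\supp z$ be a simplicial $k$-circuit with $k\geq 2$ and at least $k+3$ vertices. Then $\cS$ has an edge $uv$ whose contraction $\pi$ satisfies $\pi(z)\neq 0$.
\end{lemma}
\begin{proof}
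Suppose that $\pi(z)=0$ for the edge $uv$. Then each facet in $\cA$ has the same image as another facet in $\cA$, so $\cS$ is invariant under the transposition of $u$ and $v$. The graph $G(\cS)$ is connected. If this happens for every edge, then $\cS$ is invariant under all permutations of its vertices. It then properly contains the boundary of a $(k+1)$-simplex, which is impossible for a circuit.
\end{proof}

\begin{theorem}\label{thm:skeleton}
Let $\cS$ be a simplicial $k$-circuit over some field and let $1\leq j\leq k-1$. Then $\cS$ is $j$-volume rigid in $\R^{k+1}$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:fog}, a $j$-motion of a generic realisation is trivial as soon as its strains vanish on all edges of $\cS$. This settles $j=1$. If $j\leq k-2$, then every edge lies in a face with $j+3$ vertices and we can apply Lemma~\ref{lem:simplex}(a). So assume that $j=k-1\geq 2$. We use induction on the size of $V=V(\cS)$. If $|V|=k+2$, then $\cS$ is the boundary of a simplex and Lemma~\ref{lem:simplex}(a) applies again.

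Let $|V|\geq k+3$, and choose $uv$ by Lemma~\ref{lem:edge}. The support of $\pi(z)$ contains a circuit $\cT$, which is $(k-1)$-volume rigid by induction. Choosing one preimage in $\cA$ for each facet of $\cT$, we lift a cycle with support $\cT$ to a chain $c$ supported in $\cA$. Let $\gamma\neq 0$ be given by Lemma~\ref{lem:lift}, and put $W=V(c)$. For each $\tau\in\supp\gamma$, both $\tau+u$ and $\tau+v$ are ridges of $\supp c$. In particular $u,v\in W$ and $V(\cT)=W-v$.

Let $p:V\to\R^{k+1}$ be generic on $V-v$ and satisfy $p(v)=p(u)$. For $\tau\in\supp\gamma$, let $h_\tau$ be the vector from $p(u)$ to the nearest point of the affine span of $p(\tau)$. For $\rho\subseteq V-u-v$, let $H_\rho$ be the linear span of the vectors $p(x)-p(u)$, $x\in\rho$.

\begin{claim}\label{clm:direction}
There are a ridge $\rho+u+v$ of $\cS$, with $u,v\notin\rho$, and a unit vector $t$ orthogonal to $H_\rho$, such that $t$ and the vectors $h_\tau$ span $\R^{k+1}$.
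\end{claim}
\begin{proof}[Proof of claim.]
Fix $\tau_0\in\supp\gamma$. By (\ref{eq:exchange}), for each $x\in\tau_0$ there is a set $\tau_x=\tau_0-x+x'$ in $\supp\gamma$ with $x'\notin\tau_0$. The $k$ vectors $h_{\tau_0}$ and $h_{\tau_x}$ are rational functions of $p$. Evaluate them with $u$ at the origin, the vertices of $\tau_0$ at the standard basis vectors $e_1,\dots,e_{k-1}$, and every $x'$ at $e_k$. We obtain the barycentres of the $(k-1)$-subsets of $\{e_1,\dots,e_k\}$, which are linearly independent. So these $k$ vectors are independent at $p$ as well. Let $y\neq 0$ be orthogonal to them.

Choose a facet $\tau_1+u+v$ of $\cS$, with $u,v\notin\tau_1$. The spaces $H_{\tau_1-x}$, $x\in\tau_1$, have intersection $\{0\}$. Hence $y\notin H_\rho$ for some $\rho=\tau_1-x$. Any unit vector $t$ orthogonal to $H_\rho$ with $t\cdot y\neq 0$ is as required.
\end{proof}

Generic realisations are dense, so we can choose generic realisations $p^i\to p$ of $V$ such that
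\[
\big(p^i(v)-p^i(u)\big)/\varepsilon_i\to t,\qquad\text{where }\varepsilon_i=\|p^i(v)-p^i(u)\|.
\]
Suppose, for a contradiction, that $\cS$ is not $(k-1)$-volume rigid. Then each $(\cS,p^i)$ has a non-trivial $(k-1)$-motion $q^i$.

The restriction $q^i|_W$ is also non-trivial. Otherwise its strains would vanish on $uv$ and on a facet in $\supp c$. By Lemmas~\ref{lem:simplex}(b) and~\ref{lem:props}(e) they would then vanish on every edge of $\cS$, contrary to Theorem~\ref{thm:fog}. After subtracting a trivial motion and rescaling, we may therefore assume that $q^i|_W$ is a unit vector orthogonal to all trivial motions of $p^i|_W$. Passing to a subsequence, we may also assume that $q^i|_W$ converges to some $q:W\to\R^{k+1}$. Then
\begin{equation}\label{eq:limit}
\text{$q$ is a unit vector orthogonal to all trivial motions of $p|_W$.}
\end{equation}

\begin{claim}\label{clm:equal}
$q(u)=q(v)$.
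\end{claim}
\begin{proof}[Proof of claim.]
By continuity, $\mu'_{p,q}(Y)=0$ for every ridge $Y$ of $\supp c$. Let $\tau\in\supp\gamma$. We have $\mu_p(\tau+u)=\mu_p(\tau)\|h_\tau\|^2$, and the gradient of this function with respect to $p(u)$ is $-2\mu_p(\tau)h_\tau$. Since $p(u)=p(v)$, subtracting the equations for $\tau+u$ and $\tau+v$ gives $h_\tau\cdot(q(v)-q(u))=0$. By Claim~\ref{clm:direction}, it remains to prove that $t\cdot(q(v)-q(u))=0$.

The strains of $q^i$ within $W$ are bounded as $i\to\infty$. The restriction of $p$ to each facet in $\cA$ is generic. So Lemmas~\ref{lem:simplex}(b) and~\ref{lem:props}(e) show that the strains of $q^i$ are bounded on all edges of $\cS$. Let $\Gamma_i$ be the Gram matrix of the vectors $p^i(x)-p^i(u)$, $x\in\rho$, and let $b_i$ be the column of their inner products with $p^i(v)-p^i(u)$. Then
\begin{equation}\label{eq:gram}
\mu_{p^i}(\rho+u+v)=\det\Gamma_i\,\big(\|p^i(v)-p^i(u)\|^2-b_i^T\Gamma_i^{-1}b_i\big).
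\end{equation}
The matrices $\Gamma_i$ have a non-singular limit, and $b_i=o(\varepsilon_i)$ because $t$ is orthogonal to $H_\rho$. The entries of $\Gamma_i$ and $b_i$ are fixed linear combinations of squared edge lengths, so their derivatives in the direction $q^i$ are bounded. Differentiating (\ref{eq:gram}) in this direction gives
\[
0=2\det\Gamma_i\;\big(p^i(v)-p^i(u)\big)\cdot\big(q^i(v)-q^i(u)\big)+o(\varepsilon_i).
\]
We divide by $\varepsilon_i$ and take the limit to obtain $t\cdot(q(v)-q(u))=0$.
\end{proof}

Every ridge of $\cT$ is the image of a ridge of $\supp c$. Hence Claim~\ref{clm:equal} shows that $q|_{W-v}$ is a $(k-1)$-motion of the generic realisation $p|_{W-v}$ of $\cT$. It is therefore trivial. Since $p(v)=p(u)$ and $q(v)=q(u)$, the map $q$ is trivial on all of $W$. This contradicts (\ref{eq:limit}).
\end{proof}

For connected simplicial manifolds and $j=k-1$, Theorem~\ref{thm:skeleton} is the conjecture of~\cite{CJTvol}.

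\section{The Lower Bound Theorem}\label{sec:lbt}

If two $k$-complexes have a common facet $\sigma$ and no common vertex outside $\sigma$, then their {\em connected sum} is their union with $\sigma$ removed. A {\em stacked $k$-sphere} is an iterated connected sum of boundaries of $(k+1)$-simplices. A stacked $k$-sphere with $n$ vertices has $\varphi_j(n,k)$ faces of dimension $j$, where
\[
\varphi_j(n,k)=\begin{cases}\binom{k+1}{j+1}+(n-k-1)\binom{k+1}{j}&\text{if }1\leq j\leq k-1,\\[2pt]
r_k(n)+1&\text{if }j=k.\end{cases}
\]
We first prove the inequalities and reduce the question of equality to the case $j=k$. We use Kalai's exterior face ring~\cite{K02}, whose connection with volume rigidity was found in~\cite{BNP}.

\begin{lemma}\label{lem:ineq}
Let $\cS$ be a simplicial $k$-circuit over $\F$ with $k\geq 2$ and $n$ vertices. Then $f_j(\cS)\geq\varphi_j(n,k)$ for $1\leq j\leq k$. If equality holds for one such $j$, then it holds for $j=k$.
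\end{lemma}
\begin{proof}
Let $p$ be generic. The rows of $R(\cS,p)$ have rank $r_k(n)$ by Theorem~\ref{thm:main} and are dependent by (\ref{eq:closed}). This proves the inequality for $j=k$.

Let $U=\K^{V(\cS)}$. Let $E=\bigoplus_iE_i$ be the quotient of the exterior algebra of $U$ by the ideal spanned by the monomials, in the standard basis, which correspond to non-faces. Then $\dim E_{j+1}=f_j(\cS)$. Let $\theta_0\in U$ be the all-ones function, let $\theta_1,\dots,\theta_k$ be the coordinate functions of $p$, and let $P$ be the span of $\theta_0,\dots,\theta_k$. Extend these functions to a basis of $U$. From now on monomials are taken in this basis. Put
\[
\textstyle Z_j=\bigwedge^jP\wedge U\quad(1\leq j\leq k-1),\qquad Z=\theta_0\wedge\bigwedge^{k-1}P\wedge U.
\]
Counting monomials gives $\dim Z_j=\varphi_j(n,k)$ and $\dim Z=r_k(n)$.

If $q$ has coordinate functions $q_1,\dots,q_k$, then the numbers $\vol'_{p,q}(\sigma)$ are the standard coordinates in $E_{k+1}$ of
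\[
\sum_{s=1}^k\theta_0\wedge\dots\wedge\theta_{s-1}\wedge q_s\wedge\theta_{s+1}\wedge\dots\wedge\theta_k.
\]
So the image of $Z$ in $E$ is the column space of $R(\cS,p)$. By Theorem~\ref{thm:main}, $Z$ maps injectively to $E$.

Let $0\neq\xi\in Z_j$. Replace $\xi$ by $\theta_0\wedge\xi$ if the latter is non-zero. We now have a non-zero element of degree at most $k+1$, each monomial of which contains $\theta_0$ and has at most one factor outside $P$. If the degree is at most $k$, then a given monomial omits some $\theta_s$, and multiplication by $\theta_s$ gives another element of the same kind. Repeating this, we find that the original $\xi$ has a non-zero multiple in $Z$. Hence its image in $E$ is non-zero. Thus $Z_j$ maps injectively to $E_{j+1}$, and $f_j(\cS)\geq\varphi_j(n,k)$.

Suppose that equality holds for some $j\leq k-1$. Taking products in $E$, this says that $E_{j+1}=P^jE_1$. If $E_{i+1}=P^iE_1$ for some $i\geq 1$, then $E_{i+1}=PE_i$, and so $E_{i+2}=E_{i+1}E_1=PE_{i+1}=P^{i+1}E_1$. It follows that $E_k=P^{k-1}E_1$, so $\theta_0E_k$ is the image of $Z$. Multiplication by $\theta_0$ is the coboundary map $E_k\to E_{k+1}$, which has rank $f_k(\cS)-1$ because $\cS$ is a circuit. Hence $f_k(\cS)-1=r_k(n)$.
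\end{proof}

The next lemma is proved for $\Z_2$ in~\cite{CJTglob}, and the same argument works over any field.

\begin{lemma}\label{lem:separator}
Let $\cS=\supp z$ be a simplicial $k$-circuit, and suppose that a set $\sigma$ of $k+1$ vertices separates $G(\cS)$. Then $\cS$ is the connected sum of two simplicial $k$-circuits with fewer vertices.
\end{lemma}
\begin{proof}
Let $\cY$ be the set of facets which meet a fixed component of $G(\cS)-\sigma$. Then $\partial(z|_{\cY})$ is a non-zero $(k-1)$-cycle on the vertex set $\sigma$, so it equals $a\,\partial\sigma$ for some $a\neq 0$. The cycle $z'=z|_{\cY}-a\sigma$ avoids the other components of $G(\cS)-\sigma$. As $\cS$ is a circuit, this implies that $\sigma\notin\cS$. Hence $\cS$ is the connected sum of $\supp z'$ and $\supp(z-z')$. Any cycle supported in $\supp z'$ differs from a multiple of $z'$ by a cycle supported in $\cY$, and the latter must be zero. So $\supp z'$ is a circuit. The same reasoning applies to $\supp(z-z')$.
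\end{proof}

\begin{theorem}\label{thm:LBT}
Let $\cS$ be a simplicial $k$-circuit over some field, with $k\geq 2$ and $n$ vertices. Then $f_j(\cS)\geq\varphi_j(n,k)$ for all $1\leq j\leq k$. For each such $j$, equality holds if and only if $\cS$ is a stacked $k$-sphere, or $k=2$ and $\cS$ is a triangulated $2$-sphere.
\end{theorem}
\begin{proof}
The listed complexes attain equality. By Lemma~\ref{lem:ineq}, it remains to show that a circuit with $f_k(\cS)=r_k(n)+1$ is one of them. We use induction on $n$. The non-negative quantity $f_k(\cS)-r_k(n)-1$ is additive under connected sums, and the listed complexes are closed under connected sums. By Lemma~\ref{lem:separator}, we may assume that no set of $k+1$ vertices separates $G(\cS)$.

\begin{claim}\label{clm:degree}
Every edge of $\cS$ lies in exactly $k$ facets.
\end{claim}
\begin{proof}[Proof of claim.]
Form the Fogelsanger decomposition at an edge $uv$, ordered as in Lemma~\ref{lem:props}(d). Let $\ell=|\supp\gamma_0|$ be the number of facets containing $uv$. Put $w_i=|V(\cA_i)|$, $g_i=|X_i|$ and $g=|X|$.

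Consider the rows of a generic matrix $R(\cS_i',p)$, listed once for each facet in $\cA_i$. They have rank $r_k(w_i-1)$ by Theorem~\ref{thm:main}, and they are dependent because $\pi(z_i)$ is a cycle. Similarly, $\cL$ is volume rigid, the rows indexed by $\cL_i$ have rank $r_{k-1}(g_i)$, and one of the $\ell$ other rows is redundant by (\ref{eq:Lcycle}). Thus
\begin{equation}\label{eq:counts}
|\cA_i|\geq r_k(w_i-1)+1,\qquad \ell\geq r_{k-1}(g+1)+1-\sum_{i=1}^mr_{k-1}(g_i).
\end{equation}
Put
\[
a=\sum_{i=1}^m(w_i-2-g_i)-(n-2-g),\qquad b=\sum_{i=1}^m(g_i-k+1)-(g-k+1).
\]
We have $a\geq 0$ because the sets $V(\cA_i)$ cover $V(\cS)$, and $b\geq 0$ by Lemma~\ref{lem:props}(d). Adding the inequalities (\ref{eq:counts}) gives
\begin{align*}
f_k(\cS)&\geq k\sum_{i=1}^m(w_i-2-g_i)+\sum_{i=1}^m(g_i-k+1)+(k-1)(g-k+1)+2\\
&=r_k(n)+1+ka+b.
\end{align*}
Hence $a=b=0$, and so $\sum_i(w_i-k-1)=n-k-1$.

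For $i\geq 2$, the set $V(\cA_i)$ has at least $k+1$ vertices in common with the union of its predecessors, by Lemma~\ref{lem:props}(b) and (d). The last equation shows that it has exactly $k+1$. Now $w_i\geq k+2$ for all $i$, and every edge of $\cS$ is contained in some $V(\cA_i)$. If $m\geq 2$, then the $k+1$ vertices which $V(\cA_m)$ shares with its predecessors would separate $G(\cS)$. So $m=1$, and (\ref{eq:counts}) gives $\ell=f_k(\cS)-|\cA_1|\leq r_k(n)-r_k(n-1)=k$. The reverse inequality follows from (\ref{eq:exchange}).
\end{proof}

Suppose that $k=2$. Then $\cS$ is a pseudomanifold with $2n-4$ triangles and $3n-6$ edges, so its Euler characteristic is two. Replacing each vertex by one copy for each component of its link gives a connected closed surface. Each extra copy increases the Euler characteristic, which cannot exceed two. So there are no extra copies and $\cS$ is a sphere.

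Suppose that $k\geq 3$. Fix $\sigma\in\cS$, and for each $x\in\sigma$ choose a facet $\sigma_x=\sigma-x+x'$ as in (\ref{eq:exchange}). Given distinct $x,y\in\sigma$, choose an edge $uv$ in $\sigma-x-y$. By Claim~\ref{clm:degree}, the facets containing $uv$ are $\sigma$ and the $\sigma_w$ with $w\in\sigma-u-v$. The ridge $\sigma_x-y$ contains $uv$ and lies in a facet other than $\sigma_x$. This facet can only be $\sigma_y$, so $x'=y'$. Thus all the vertices $x'$ coincide, and $\cS$ contains the boundary of the simplex $\sigma+x'$. Being a circuit, $\cS$ is equal to this boundary.
\end{proof}

\section{Closing Remarks}\label{sec:closing}

\subsection{Volumes of facets in $\R^{k+1}$}
Theorem~\ref{thm:skeleton} does not extend to $j=k$. For $k\geq 2$, a stacked $k$-sphere with $n$ vertices has fewer than $(k+1)n-\binom{k+2}{2}$ facets, so it cannot be $k$-volume rigid in $\R^{k+1}$. We do not know which circuits are $k$-volume rigid in $\R^{k+1}$.

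\subsection{Other coefficient groups}
Fogelsanger's theorem holds for minimal cycles over any abelian group. Our proof of Theorem~\ref{thm:main} uses (\ref{eq:closed}), which requires the coefficients of the cycle and the coordinates of the vertices to lie in one field. It does not decide whether the support of every minimal cycle over $\Z_4$, for example, is volume rigid.

\subsection{Symmetric realisations}
It is shown in~\cite{CJTsym} that Theorem~\ref{thm:fog} remains true for circuits over $\Z_2$ with a free involution, realised generically subject to a point group of order two, except for half-turns in $\R^3$. It would be interesting to know whether Theorem~\ref{thm:skeleton} extends in the same way. Our limiting argument moves one vertex while the others stay almost fixed, so it does not apply directly.

\end{document}
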